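\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\allone}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Norm}{Norm}
\newcommand{\NormII}{\Norm_{\mathrm{II}}}
\newcommand{\Norme}{\Norm_{\mathrm{e}}}
\newcommand{\de}{d_{\mathrm{e}}}
\newcommand{\dII}{d_{\mathrm{II}}}

\begin{document}

\title{Extremal Codes and Lattices of Hadamard Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05B20; Secondary 94B05, 11H71}

\keywords{Hadamard matrix, self-dual code, MacWilliams identity,
even unimodular lattice}


\begin{abstract}
Munemasa and Tamura proved that the binary code of a normalized Hadamard
matrix $H$ of order $24$ is extremal precisely when the ternary code of
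$H^T$ is, and that in order $48$ the ternary code, the $\Z_4$-code and an
associated even unimodular lattice are extremal together. We give a
shorter proof of these equivalences. A bijection between the solutions of
two congruences yields the self-duality of the codes, a relation between
their minimum norms in higher orders, and the case of order $24$. Order
$48$ needs one more number, which we obtain from the MacWilliams identity
by partial fractions. No elementary divisors, invariant theory or complete
weight enumerators are used.
\end{abstract}

\maketitle

\section{Introduction}
Let $H$ be a Hadamard matrix of order $n$, that is, an $n\times n$ matrix
of signs $\pm1$ with $HH^T=nI$. We take $H$ to be normalized, meaning that
its first row consists of ones, and we write $B$ for the matrix obtained
from $H$ by changing every $-1$ to $0$. When $n=24$, the rows of $H^T$ span
a ternary self-dual code and the rows of $B$ span a binary doubly even
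self-dual code. Assmus and Key \cite[p.~286]{AK} noticed, from the list of
all Hadamard matrices of this order, that the first code has minimum weight
$9$ exactly when the second has minimum weight $8$.

Munemasa and Tamura \cite{MT} explained this without the list, and they
extended the relation between the two codes to higher orders. For $n=48$
they showed that the ternary code of $H^T$, the $\Z_4$-code of $B$ and a
certain even unimodular lattice are either all extremal or all
non-extremal. Their proof obtains self-duality from elementary divisors,
and compares several lattices through their generator matrices. In order
$48$ it then normalizes $H^T$ as well, counts the vectors of norm $4$ in
two lattices, and evaluates the counts with the complete weight enumerator
of an extremal ternary code, quoted from Gaborit \cite{Gab} and Koch
\cite{Koch}. For related constructions of $48$-dimensional lattices, see
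\cite{HKO,HKMV}.

The aim of this note is a shorter, self-contained proof. The statements
are those of \cite{MT}, and so are two ideas that we keep: the use of the
isometry $H/\sqrt n$, and the link between short lattice vectors and
vectors of signs. We make two changes. First, we describe the lattices by
the congruences
\[
vH\equiv0\pmod{2m},\qquad wH^T\equiv0\pmod{2\ell}\qquad(n=4\ell m)
\]
instead of by generators. The two solution sets are visibly in bijection,
and self-duality becomes a consequence of the bijection. Second, in order
$48$ we use only the total number of ternary codewords of weight $48$. It
is $96$, so the rows of $\pm H^T$ account for all of them, and this
excludes the unwanted short vectors directly. The value $96$ is known from
the extremal weight enumerator of Mallows and Sloane \cite{MSic} (see
\cite[Table~1]{AHM}), but we derive it in a few lines from the MacWilliams
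identity.

Section~2 sets up the bijection. Section~3 treats minimum weights and
settles order $24$ (Corollary~\ref{cor:24}). Section~4 introduces the
lattices and settles order $48$ (Theorem~\ref{thm:48}). We also recover the
general results of \cite{MT} as Theorems~\ref{thm:transfer} and
\ref{thm:min}, except for a boundary case of one implication, which the
argument in \cite{MT} does not appear to cover either
(Remark~\ref{rem:boundary}). The proofs of Corollary~\ref{cor:24} and
Theorem~\ref{thm:48} use neither of these two theorems.

\section{Congruences of Hadamard matrices}

Vectors are rows, $\allone$ is the vector of ones, and $e_1,\dots,e_n$ is
the standard basis. The norm of a real vector $v$ is $\|v\|^2$, and
$\min L$ is the least norm of a nonzero vector of a lattice $L$. A
\emph{lift} of a word $u\in(\Z/q\Z)^n$ is a vector of $\Z^n$ reducing to
$u$, and the Euclidean norm $\Norm(u)$ is the least norm of a lift. For
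even $q$, a self-dual code over $\Z/q\Z$ is of type II if all its Euclidean
norms are multiples of $2q$.

Throughout, $H$ and $B$ are as in the introduction, $m\geq3$ is odd,
$\ell\geq2$ is prime to $m$, and $4\ell m$ divides $n$. Let $C_m$ be the
span of the rows of $H^T$ over $\Z/m\Z$, and $C'_\ell$ the span of the rows
of $B$ over $\Z/\ell\Z$. Put
\begin{align*}
M&=\{v\in\Z^n\mid vH\equiv0\pmod{2m}\},
&\varphi(v)&=\frac{1}{2m}vH,\\
N&=\{w\in\Z^n\mid wH^T\equiv0\pmod{2\ell}\},
&\psi(w)&=\frac{1}{2\ell}wH^T.
\end{align*}

\begin{lem}\label{lem:lifts}
\begin{itemize}
\item[{\rm(i)}]
$M$ consists of those lifts $v$ of words of $C_m^\perp$ for which
$\|v\|^2$, or equivalently $v\cdot\allone$, is even.
\item[{\rm(ii)}]
$N$ consists of those lifts $w$ of words of ${C'_\ell}^\perp$ for which
$2\ell$ divides $w\cdot\allone$. The remaining lifts of these words satisfy
$wH^T\equiv\ell\allone\pmod{2\ell}$.
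\end{itemize}
\end{lem}
\begin{proof}
(i) The vector $v$ lifts a word of $C_m^\perp$ exactly when
$vH\equiv0\pmod m$. Every entry of $vH$ has the parity of $v\cdot\allone$
and of $\|v\|^2$.

(ii) The vector $w$ lifts a word of ${C'_\ell}^\perp$ exactly when
$wB^T\equiv0\pmod\ell$. The claim follows from
$wH^T=2wB^T-(w\cdot\allone)\allone$, since both $wH^T$ and $wB^T$ have
first entry $w\cdot\allone$.
\end{proof}

Thus adding $\pm me_i$ to a lift of a word of $C_m^\perp$ moves it into or
out of $M$, and the same holds for $\pm\ell e_i$, ${C'_\ell}^\perp$ and
$N$. In agreement with \cite{MT}, the \emph{even norm} $\Norme(u)$ of
$u\in C_m^\perp$ is the least norm of a lift in $M$, and the \emph{odd
norm} is the least norm of a lift outside $M$. The \emph{type II norm}
$\NormII(u)$ and the \emph{type I norm} of $u\in{C'_\ell}^\perp$ are
defined in the same way from $N$. Let $\de$ and $\dII$ be the least even
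norm and the least type II norm of a nonzero word of $C_m^\perp$ and of
${C'_\ell}^\perp$, respectively. The shortest nonzero lifts of the zero
word in $M$ and $N$ have norms $2m^2$ and $2\ell^2$, so
\begin{equation}\label{eq:min}
\min M=\min\{2m^2,\de\},\qquad \min N=\min\{2\ell^2,\dII\}.
\end{equation}

\begin{lem}\label{lem:bij}
The map $\varphi$ sends $M$ into $N$, and its values on $M$ are lifts of
words of $C'_\ell$. The map $\psi$ sends $N$ into $M$, and its values on
$N$ are lifts of words of $C_m$. If $n=4\ell m$, then $\varphi$ and $\psi$
are mutually inverse and
\begin{equation}\label{eq:iso}
\frac1\ell\|\varphi(v)\|^2=\frac1m\|v\|^2.
\end{equation}
\end{lem}
\begin{proof}
For $v\in M$, the vector $\varphi(v)$ is integral, and
\[
\varphi(v)H^T=\frac{n}{2m}v\equiv0\pmod{2\ell},\qquad
m\varphi(v)=vB-\frac{v\cdot\allone}{2}\allone.
\]
Here $v\cdot\allone$ is even, $\allone$ is a row of $B$, and $m$ is a unit
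modulo $\ell$. This proves the first assertion. For $w\in N$, the second
follows in the same way from $\psi(w)H=\frac{n}{2\ell}w$ and
$2\ell\psi(w)=wH^T$. The last is immediate from $HH^T=H^TH=nI$.
\end{proof}

\begin{lem}\label{lem:sd}
Let $n=4\ell m$. Then $C_m$ and $C'_\ell$ are self-dual, the norms in $M$
are multiples of $2m$, and $C'_\ell$ is of type II when $\ell$ is even.
\end{lem}
\begin{proof}
Both codes are self-orthogonal, because $H^TH=nI$ and every entry of $BB^T$
is $n$, $n/2$ or $n/4$. Each word of $C_m^\perp$ has a lift in $M=\psi(N)$,
and so lies in $C_m$. Likewise each word of ${C'_\ell}^\perp$ has a lift in
$N=\varphi(M)$, and so lies in $C'_\ell$.

For $v\in M$, the norm $\|v\|^2$ is even and
$m\|\varphi(v)\|^2=\ell\|v\|^2$. As $(m,2\ell)=1$, it follows that $2m$
divides $\|v\|^2$ and $2\ell$ divides $\|\varphi(v)\|^2$. When $\ell$ is
even, all lifts of a word of $C'_\ell$ have the same norm modulo $2\ell$,
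hence norm divisible by $2\ell$.
\end{proof}

\section{Minimum weights}

We begin with \cite[Theorem~8]{MT}, in which $n$ may be any multiple of
$4\ell m$. The proof condenses the one given there and treats both parts at
once.

\begin{thm}\label{thm:transfer}
\begin{itemize}
\item[{\rm(i)}]
Let a word of $C_m^\perp$ have even norm $d$ and odd norm $m^2+k$, with
$k<d-d/\ell$. Then, for some $v\in M$, the word $u=\varphi(v)\bmod\ell$ of
$C'_\ell$ is nonzero and $\NormII(u)\leq dn/4m^2$. We have
$\NormII(u)=\Norm(u)=dn/4m^2$ if $d<2m\lfloor(\ell+2)/2\rfloor$ or $k=0$.
\item[{\rm(ii)}]
Let a word of ${C'_\ell}^\perp$ have type II norm $d$ and type I norm
$\ell^2+k$, with $k<d-d/m$. Then, for some $v\in N$, the word
$u=\psi(v)\bmod m$ of $C_m$ is nonzero and $\Norme(u)\leq dn/4\ell^2$. We
have $\Norme(u)=\Norm(u)=dn/4\ell^2$ if $d<\ell(m+1)$ or $k=0$.
\end{itemize}
In both parts, $k=0$ also implies $\Norm(u)=\wt(u)$.
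\end{thm}
\begin{proof}
Let $(K,L,a,b)$ be $(H,M,m,\ell)$ in (i) and $(H^T,N,\ell,m)$ in (ii). Take
a shortest lift $x$ of the given word. Any lift on the other side of $L$
differs from $x$ by an odd multiple of $a$ in some coordinate, and the
cheapest such change is by $\pm a$ in a coordinate where $|x_i|$ is
largest. Hence there is a lift $v\in L$ with $\|v\|^2=d$ and
$\|v\pm ae_i\|^2=a^2+k$ for some $i$ and some sign. In particular,
$d-k\leq2a|v_i|$.

Put $c=vK/2a$. Since $cK^T=nv/2a$, we have
\[
\sum_jc_j^2=\frac{dn}{4a^2},\qquad
\sum_j|c_j|\geq\frac{n|v_i|}{2a}\geq\frac{(d-k)n}{4a^2}.
\]
As $d<b(d-k)$, we get $\sum c_j^2<b\sum|c_j|$, so $u=c\bmod b$ is nonzero.
Lemma~\ref{lem:bij} now gives the first assertion of each part. If $k=0$,
then $\sum c_j^2\leq\sum|c_j|$, so every $|c_j|\leq1$. If
$d<2a\lfloor(b+2)/2\rfloor$, then $2a|c_j|\leq\sum_t|v_t|\leq d$ shows that
every $|c_j|\leq b/2$. In either case $c$ is a shortest lift of $u$, and
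the rest follows.
\end{proof}

The minimum weight of a ternary self-dual code is at most
$3\lfloor n/12\rfloor+3$, and that of a binary doubly even self-dual code
is at most $4\lfloor n/24\rfloor+4$ \cite{MSic}. The minimum Euclidean norm
of a type II code over $\Z/4\Z$ is at most $8\lfloor n/24\rfloor+8$
\cite{BSBM}, and the minimum norm of an even unimodular lattice is at most
$2\lfloor n/24\rfloor+2$ \cite[Chap.~7]{SPLAG}. Extremal means that the
bound is attained. We use these bounds only to read extremality as a lower
bound on the minimum.

Let $m=3$ and $n=12\ell$. The weights in $C_3$ are multiples of $3$, and a
word of weight $t$ has even norm $t$ or $t+3$, whichever is even. So
(\ref{eq:min}) gives
\begin{equation}\label{eq:ternary}
C_3\text{ is extremal}\iff
\min M\geq
\begin{cases}12&\text{if }n=24,\\18&\text{if }n=48.\end{cases}
\end{equation}

\begin{cor}\label{cor:24}
For $n=24$, the ternary code $C_3$ is extremal if and only if the binary
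code $C'_2$ is extremal.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:bij}, $\min M\geq12$ is equivalent to $\min N\geq8$. The
code $C'_2$ is doubly even by Lemma~\ref{lem:sd}, so the type II norm of
each of its words is the weight. Apply (\ref{eq:min}) and
(\ref{eq:ternary}).
\end{proof}

\section{Lattices}

From now on $n=4\ell m$. Since $C_m$ is self-dual, its lifts, divided by
$\sqrt m$, form an odd unimodular lattice $A(C_m)$. Let $h$ be the first
row of $H^T$, and put
\[
B(C_m)=\frac{1}{\sqrt m}M,\qquad
\Lambda(C_m)=B(C_m)\cup\Bigl(B(C_m)+\frac{2me_1+h}{2\sqrt m}\Bigr).
\]
By Lemma~\ref{lem:lifts}, $B(C_m)$ is the even sublattice of $A(C_m)$, so
these are the lattices denoted by the same symbols in \cite{MT}. Set
$\mu=\max\{\ell,m\}$ if $\ell$ is odd, and $\mu=\max\{\ell,m+1\}$ if $\ell$
is even.

\begin{lem}\label{lem:coset}
$\Lambda(C_m)$ is a unimodular lattice, and it is even if $\ell$ is even.
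If $x\in\Lambda(C_m)\setminus B(C_m)$ and $z=2\sqrt m\,x$, then all entries
of $z$ and of $\varphi(z)$ are odd integers, and $\|x\|^2\geq\mu$.
\end{lem}
\begin{proof}
Write $z=2v+2me_1+h$ with $v\in M$. As $e_1H=\allone$ and $hH=ne_1$, we have
$\varphi(z)=2\varphi(v)+\allone+2\ell e_1$. Thus both vectors have odd
entries, and $z\in M$. By (\ref{eq:iso}),
\[
\|x\|^2=\frac{\|z\|^2}{4m}=\frac{\|\varphi(z)\|^2}{4\ell}
\geq\max\{\ell,m\}.
\]
Moreover $\|z\|^2\equiv n$ holds modulo $8$ because the entries are odd,
and modulo $m$ by Lemma~\ref{lem:sd}. Hence $\|x\|^2\in\ell+2\Z$, and so
$\|x\|^2\geq\mu$.

Since $z\in M$, the set $\Lambda(C_m)$ is a lattice. It contains $B(C_m)$
with index $2$, as $A(C_m)$ does, so its determinant is $1$. Modulo $2$,
the norm is $0$ on $B(C_m)$ and $\ell$ on the other coset. It is therefore
additive modulo $2$, which means that inner products are integers.
\end{proof}

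The next theorem puts \cite[Theorem~14, Corollary~15]{MT} in the form of
two identities.

\begin{thm}\label{thm:min}
We have
\begin{gather*}
\min B(C_m)=\min\{2m,\de/m\}=\min\{2\ell,\dII/\ell\},\\
\min\{\mu,\min\Lambda(C_m)\}=\min\{\mu,\min B(C_m)\}.
\end{gather*}
\end{thm}
\begin{proof}
The first line follows from (\ref{eq:min}) and Lemma~\ref{lem:bij}, and the
second from Lemma~\ref{lem:coset}.
\end{proof}

\begin{rem}\label{rem:boundary}
Consider the statements (i) $\de=dm$, (ii) $\dII=d\ell$,
(iii) $\min B(C_m)=d$, and (iv) $\min\Lambda(C_m)=d$. By
Theorem~\ref{thm:min}, (i)--(iii) are equivalent for
$d<\min\{2\ell,2m\}$. For $d=2\ell<2m$ they are equivalent once (ii) is
replaced by $\dII\geq d\ell$, and for $d=2m<2\ell$ once (i) is replaced by
$\de\geq dm$. Further, (iii) implies (iv) if $d\leq\mu$, and (iv) implies
(iii) if $d<\mu$ or $d=\min\{2\ell,2m\}$.

In \cite[Theorem~14]{MT}, (iv)$\Rightarrow$(iii) is also asserted for even
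$d=\mu<\min\{2\ell,2m\}$. The proof there rests on the bound
$\|x\|^2\geq\mu$ of Lemma~\ref{lem:coset}, which still allows all minimal
vectors of $\Lambda(C_m)$ to lie outside $B(C_m)$. We do not prove this
case in general. It does not arise for $n=24$, and for $n=48$ it follows
from (\ref{eq:ternary}) and Theorem~\ref{thm:48} below.
\end{rem}

\begin{cor}
For $n=24$, the codes $C_3$ and $C'_2$ are extremal if and only if
$\Lambda(C_3)$ has minimum norm $4$, that is, if and only if it is the
Leech lattice.
\end{cor}
\begin{proof}
Here $\mu=4$, so Theorem~\ref{thm:min}, (\ref{eq:ternary}) and
Corollary~\ref{cor:24} apply. The Leech lattice is the only even unimodular
lattice of dimension $24$ with minimum norm $4$ \cite[Chap.~12]{SPLAG}.
\end{proof}

For $n=48$ we have $\mu=4$, while the extremal norm is $6$. The following
lemma closes this gap. Working at the four zeros of $y(1-y^3)$, instead of
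appealing to Gleason's theorem, is in the spirit of Duursma \cite{Du}.

\begin{lem}\label{lem:96}
A ternary self-dual $[48,24,15]$ code $C$ has exactly $96$ words of weight
$48$.
\end{lem}
\begin{proof}
Put $W(y)=\sum_{c\in C}y^{\wt(c)}$, $g(y)=y(1-y^3)$ and
$\sigma(y)=(1-y)/(1+2y)$. The MacWilliams identity \cite[Chap.~5]{MS} and a
direct calculation give, respectively,
\[
W(\sigma(y))=\frac{3^{24}\,W(y)}{(1+2y)^{48}},\qquad
g(\sigma(y))=\frac{9\,g(y)}{(1+2y)^4}.
\]
All weights are multiples of $3$, so the rational function $F=W/g^{12}$
satisfies $F(y)=F(\sigma(\zeta y))$ whenever $\zeta^3=1$. The number we
want is $F(\infty)$.

Since $W(y)=1+O(y^{15})$, the expansion of $F$ at $0$ is
\[
F(y)=y^{-12}(1-y^3)^{-12}+O(y^3)=p(y)+1365+O(y^3),
\]
where $p(y)=y^{-12}+12y^{-9}+78y^{-6}+364y^{-3}$. Consider
\[
G(y)=F(y)-p(y)-\sum_{\zeta^3=1}p(\sigma(\zeta y)).
\]
On the Riemann sphere, $p(y)$ has a pole only at $0$, the term
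$p(\sigma(\zeta y))$ has a pole only at $\zeta^{-1}$, and $F$ has no poles
besides these four. Now $F-p$ is regular at $0$, and therefore
$F(y)-p(\sigma(\zeta y))=(F-p)(\sigma(\zeta y))$ is regular at
$\zeta^{-1}$. So $G$ has no poles and is constant. From $\sigma(0)=1$ we
get $G(0)=1365-3p(1)=0$. From $\sigma(\infty)=-\frac12$ and $p(\infty)=0$
we then get
\[
F(\infty)=3p(-\tfrac12)=3(4096-6144+4992-2912)=96.\qedhere
\]
\end{proof}

We can now prove \cite[Theorem~19]{MT}.

\begin{thm}\label{thm:48}
For a normalized Hadamard matrix $H$ of order $48$, each of the following
conditions implies the other two:
\begin{itemize}
\item[{\rm(i)}] the ternary code $C_3$ of $H^T$ is extremal;
\item[{\rm(ii)}] the $\Z_4$-code $C'_4$ of $B$ is extremal;
\item[{\rm(iii)}] the even unimodular lattice $\Lambda(C_3)$ is extremal.
\end{itemize}
\end{thm}
\begin{proof}
By (\ref{eq:ternary}) and Lemma~\ref{lem:bij}, condition (i) is equivalent
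to $\min N\geq24$, and also to $\min B(C_3)\geq6$. Thus (ii) implies (i) by
(\ref{eq:min}), and (iii) implies (i) because $B(C_3)\subset\Lambda(C_3)$.

Assume (i). By Lemma~\ref{lem:96}, the $96$ vectors $\pm e_jH^T$ give all
the words of weight $48$ in $C_3=C_3^\perp$. A vector of $\Z^{48}$ with odd
entries and norm at most $48$ has entries $\pm1$. Hence
\begin{equation}\label{eq:key}
\begin{gathered}
\text{if $z$ has odd entries, $\|z\|^2\leq48$ and $zH\equiv0\pmod 3$,}\\
\text{then $zH=\pm48e_j$ for some $j$.}
\end{gathered}
\end{equation}

Let $w$ be a lift of a word of $C'_4$ with $0<\|w\|^2<24$. Then
$w\notin N$, and $\|w\|^2\leq16$ since $C'_4$ is of type II. By
Lemma~\ref{lem:lifts}(ii), $z=\frac14wH^T$ has odd entries. Also
$\|z\|^2=3\|w\|^2\leq48$ and $zH=12w$. So (\ref{eq:key}) gives
$w=\pm4e_j$, which lifts the zero word. This proves (ii).

Suppose that $x\in\Lambda(C_3)$ has $0<\|x\|^2<6$. Then $x\notin B(C_3)$,
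and $\|x\|^2\leq4$ since the lattice is even. The vector $z=2\sqrt3\,x$ has
norm at most $48$, and by Lemma~\ref{lem:coset} all entries of $z$ and of
$\frac16zH$ are odd. This contradicts (\ref{eq:key}), and proves (iii).
\end{proof}

Lemma~\ref{lem:96} also gives the last theorem of \cite{MT}, which is
deduced there from \cite{Koch}. The averaging in the proof is Delsarte's
method for obtaining designs from codes \cite{Del}.

\begin{thm}
A ternary self-dual $[48,24,15]$ code $C$ is spanned by the rows of a
Hadamard matrix.
\end{thm}
\begin{proof}
Write the entries of words as $0,\pm1\in\Z$, and put
$P(s)=\prod_{t=5}^{15}(s-3t)$. For $i\neq j$, each monomial of
$c_ic_jP(c_1^2+\dots+c_{48}^2)$ involves at most $13$ coordinates and has
odd degree in $c_i$. As $C^\perp$ has minimum weight $15$, any $13$
coordinates are uniformly distributed on $C$. Hence
$\sum_{c\in C}c_ic_jP(\wt(c))=0$. Only words of weight $48$ contribute, so
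the sum of $c_ic_j$ over these words is $0$.

By Lemma~\ref{lem:96}, exactly $48$ of these words have first entry $1$,
and the others are their negatives. The matrix $H$ with these $48$ words as
columns therefore has orthogonal rows, and is a normalized Hadamard matrix.
The rows of $H^T$ span a subcode of $C$ which is self-dual by
Lemma~\ref{lem:sd}, and hence equal to $C$.
\end{proof}

\end{document}
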